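# Explicit lifts of cusp forms from $\mathrm{GL}_{2n}$ to metaplectic covers of $\mathrm{SO}_{2n+1}$

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper extends the descent of Ginzburg, Rallis and Soudry to metaplectic covers of arbitrary odd degree.

Let $F$ be a number field with adele ring $\mathbb A$. Let $\pi$ be an irreducible unitary cuspidal representation of $\mathrm{GL}_{2n}(\mathbb A)$ such that $L^S(\pi,\Lambda^2,s)$ has a pole at $s=1$. In [G-R-S1], the Bessel coefficients of a residual representation of $\mathrm{SO}_{4n}(\mathbb A)$ are arranged in a tower of modules on the groups $\mathrm{SO}_{2k+1}(\mathbb A)$. Theorem B of that paper says that the first nonzero module is cuspidal and the later ones are not. Its authors conjectured that the tower starts at $k=n$, with an irreducible representation lifting to $\pi$. This is now known [G-R-S2], [J-S], and the method has since been adapted to nongeneric cusp forms [J-Z], [G-S].

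These works treat linear groups and the double cover of the symplectic group. For higher covers, the closest work that we know is that of Friedberg and Ginzburg [F-G]. They descend the theta representations of the three-fold cover of $\mathrm{Sp}_4$ and of the four-fold cover of $\mathrm{SO}_7$. Here we descend cusp forms, in every rank.

Fix an odd integer $r\ge1$, and assume that $F$ contains the group $\mu_r$ of $r$-th roots of unity. A tilde denotes the $r$-fold cover described in §1.1. Throughout, $\tau$ is an irreducible genuine unitary cuspidal representation of $\widetilde{\mathrm{GL}}_{2n}(\mathbb A)$ whose Satake parameters agree with those of $\pi$ at almost all places. Such pairs $(\tau,\pi)$ are the subject of the metaplectic correspondence for general linear groups [F], [F-K], [Me].

For each integer $j>r/2$ we construct a residual representation $\mathcal E_j$ of $\widetilde{\mathrm{SO}}_{4nj}(\mathbb A)$ from $j$ copies of $\tau$. Its Bessel coefficients form a tower of modules $\sigma_{j,k}$ on $\widetilde{\mathrm{SO}}_{2k+1}(\mathbb A)$, for $0\le k<2nj$.

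THEOREM A. *There is an integer $j_0$, with $(r+1)/2\le j_0\le r$, for which the following hold.*

1) *For every $j>r/2$, we have $\sigma_{j,k}=0$ when $k<n(2j-r)$.*

2) *If $j\ge j_0$ and $k\ge n(2j-r)$, then $\sigma_{j,k}\ne0$. Exactly one of these modules is cuspidal, the one with $j=j_0$ and $k=n(2j_0-r)$.*

3) *Each irreducible summand of this cuspidal module lifts weakly to $\boxplus_{i=-x}^{x}\,\pi|\det|^i$, where $2x+1=2j_0-r$.*

For $r=1$ we have $j_0=1$, and we recover the theorem and the conjecture just quoted, apart from irreducibility. For $r>1$ there is a new difficulty. Exchange of roots gives nonvanishing for $j=r$, whereas a lift of $\pi$ itself requires $j=(r+1)/2$. Put $\sigma_k(\tau)=\sigma_{(r+1)/2,k}$.

In the notation of §1.1, at almost all finite places $v$ we have

$$\tau_v\cong\chi_1\times\cdots\times\chi_n\times\chi_n^{-1}\times\cdots\times\chi_1^{-1},\qquad |e(\chi_i)|<\tfrac12 .\tag{0.1}$$

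THEOREM B. *Suppose that (0.1) holds at every finite place, with characters $\chi_i$ that may be ramified. Then $j_0=(r+1)/2$. Thus the tower $\{\sigma_k(\tau)\}$ starts exactly at $k=n$, the module $\sigma_n(\tau)$ is cuspidal, and each of its irreducible summands lifts weakly to $\pi$.*

*The hypothesis is automatic if $\pi$ is unramified at all finite places.*

We have not been able to remove the local hypothesis, and so we leave the following open. We also do not address irreducibility.

CONJECTURE. *$j_0=(r+1)/2$ for every $\tau$.*

We prove Theorem B by showing that a cuspidal descent with $x\ge1$ cannot exist. We do not use uniqueness of Whittaker models, which fails for covers. The global part of the argument needs no local hypothesis.

THEOREM C. *Let $x\ge1$ be an integer, and let $\sigma$ be an irreducible genuine cuspidal representation of $\widetilde{\mathrm{SO}}_{2n(2x+1)+1}(\mathbb A)$ which lifts weakly to $\boxplus_{i=-x}^{x}\,\pi|\det|^i$. Then the intertwining operator attached to $\tau|\det|^{s/r}\otimes\sigma$ is holomorphic at $s=x$.*

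If $\sigma$ is a descent and the hypothesis of Theorem B holds, a count of the zeros of local Plancherel measures shows that the same operator has a pole at $s=x$.

Section 1 constructs the representations $\mathcal E_j$. Section 2 defines the towers and proves Theorem A. Section 3 proves Theorem C and then Theorem B.

## 1. Residues of Eisenstein series on covering groups

1. *The covering groups.* Fix an embedding $\mu_r\subset\mathbb C^*$. Let $G_d$ be the split group $\mathrm{SO}_d$, and let $\widetilde G_d$ be its inverse image in Matsumoto's $r$-fold cover of $\mathrm{SL}_d$. Let $\widetilde{\mathrm{GL}}_a\subset\widetilde G_{2a}$ be the inverse image of the Siegel Levi subgroup. Up to an automorphism of $\mu_r$, this is the Kazhdan–Patterson cover with twisting parameter $c$ given by $2c+1\equiv0\pmod r$.

The covers split over the rational points, over unipotent subgroups, and at complex places. Distinct blocks of a Levi subgroup commute in the cover. We may therefore use the usual notation $\times$ and $\rtimes$ for normalized induction. The geometric lemma and the theory of derivatives [B-Z] hold as for linear groups; see [K-L-Z], [G-W-Z]. All representations of covers are genuine.

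Let $v$ be finite and let $T$ be the diagonal torus over $F_v$. The commutator on $\widetilde T$ is $\prod_i(t_i,t_i')^{\pm2}$, so the center of $\widetilde T$ is the inverse image of $T^r$. Since $r$ is odd, $t\mapsto\tilde t^{\,r}$ is a Weyl-equivariant homomorphism from $T$ to this center. Composing it with central characters identifies the irreducible representations of $\widetilde T$ with the characters of $T$ that are trivial on the $r$-torsion. We use this identification throughout, and it defines the Satake parameters.

Put $\nu=|\det|^{1/r}$. Twisting by $\nu^s$ multiplies a character $\chi$ by $|\cdot|^s$. The exponent $e(\chi)$ is defined by $|\chi|=|\cdot|^{e(\chi)}$. We write $\doteq$ between meromorphic functions with the same divisor.

We need three local facts.

(a) Let $\alpha$ be a simple root and $\eta=\chi\circ\alpha^\vee$. The rank one intertwining operator is holomorphic where $\eta\ne1$. Its composition with the reverse operator is a scalar $\mu(\eta)^{-1}$, and
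$$\mu(\eta)\doteq\frac{L(1,\eta)L(1,\eta^{-1})}{L(0,\eta)L(0,\eta^{-1})}.\tag{1.1}$$
This holds in every residual characteristic ([K-P, §I.2], [Sz]). For unramified data, the operator multiplies the spherical vector by $L(0,\eta)/L(1,\eta)$ ([K-P], [Ga]).

(b) The theta representation $\Theta_a(\chi)$ of $\widetilde{\mathrm{GL}}_a(F_v)$ is the irreducible representation whose Jacquet module along the Borel subgroup is $\chi\nu^{(1-a)/2}\otimes\cdots\otimes\chi\nu^{(a-1)/2}$. It is spherical for unramified data. If $v\nmid r$, it is generic exactly when $a\le r$. It is a twist of $\Theta_a(1)$, which is a local component of the automorphic theta representation ([K-P, §§I.2, I.3, II.1, II.2]).

(c) If $|e(\chi_i)|<1/2$ for all $i$, then $\Theta_a(\chi_1)\times\cdots\times\Theta_a(\chi_t)$ is irreducible, because the segments are pairwise unlinked [K-L-Z].

For Eisenstein series we refer to [M-W], which includes covering groups. We use smooth automorphic forms, so that our spaces are stable under the adelic group. The letter $\tau$ also stands for the space of all cusp forms of type $\tau$.

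2. *Three intertwining operators.* Let $S$ be a sufficiently large finite set of places, and put
$$A(s)=L^S(\pi,\Lambda^2,s),\qquad B(s)=L^S(\pi,\mathrm{Sym}^2,s),\qquad C(s)=A(s)B(s).$$
Both $A$ and $C$ have simple poles at $1$. All three functions are finite and nonzero at the integers $\ge2$ ([J-Sh], [G-R-S1, §1.1]). The representation $\pi$ is self-dual with trivial central character. The Jacquet–Shalika bound and (c) therefore give (0.1) for $v\notin S$.

We use the following standard global intertwining operators. In the last row, $\sigma$ is an irreducible square-integrable automorphic representation of $\widetilde G_{2k+1}(\mathbb A)$.

| Operator | Induced representation | Unramified factor |
|---|---|---|
| $M_1(s)$ | $\tau\nu^{s/2}\times\tau\nu^{-s/2}$ | $c_1(s)=C(s)/C(s+1)$ |
| $M_2(s)$ | $\tau\nu^s\rtimes1$ on $\widetilde G_{4n}$ | $c_2(s)=A(2s)/A(2s+1)$ |
| $M_\sigma(s)$ | $\tau\nu^s\rtimes\sigma$ | $c_\sigma(s)=\dfrac{L^S(\pi\times\sigma,s)\,B(2s)}{L^S(\pi\times\sigma,s+1)\,B(2s+1)}$ |

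By (a), on sections unramified outside $S$, each operator is its unramified factor times the product of the local operators at $S$. A local operator is not zero at any value of $s$, as one sees from sections supported in the open cell. Hence a pole of the unramified factor is a pole of the global operator, of at least the same order.

For cuspidal data on a maximal Levi subgroup, a pole at $s_0>0$ is simple. The residues of the Eisenstein series are square-integrable, and their inner product is a positive multiple of $\langle\operatorname{Res}_{s_0}M(s)f,f'\rangle$ [M-W, IV.3]. In particular, the pole of $M_2$ at $1/2$ shows that $\tau$ is isomorphic to its conjugate under the long Weyl element of the Siegel parabolic subgroup.

The next lemma follows Kim's idea [Ki] of ruling out poles by local unitarity.

LEMMA 1. *$M_1(s)$ is holomorphic for real $s\ge2$, and $M_2(s)$ for real $s\ge1$. If $\sigma$ is as in Theorem C, then $M_\sigma(s)$ is holomorphic for real $s\ge x+2$.*

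*Proof.* Suppose there is a pole at a point $s_0$ of the stated range. Choose a section with nonzero residue, and a place $v\notin S$ at which it is spherical. Let $N_v(s)$ be the local operator, normalized to fix the spherical vector. The invariant Hermitian form $\langle N_v(s)\,\cdot,\cdot\rangle$ is positive semidefinite at $s=s_0$.

By (0.1), for $s\ge s_0$ all the rank one factors of $N_v(s)$ have $e(\eta)>1$. By (a) they are holomorphic and bijective. The form is thus nondegenerate for all $s\ge s_0$, and by continuity it is positive definite. We obtain unitary spherical representations with unbounded Satake parameters, which is impossible. □

3. *The residual representations.* Put $\mathcal E_0=\mathbb C$. For $j\ge1$, let $\mathcal E_j$ be spanned by the residues at $s=j-\frac12$ of the Eisenstein series on $\widetilde G_{4nj}(\mathbb A)$ attached to $\tau\nu^s\rtimes\mathcal E_{j-1}$. Let $P_q$ be the standard parabolic subgroup with Levi part $\mathrm{GL}_q\times G_{4nj-2q}$.

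PROPOSITION 2. *The space $\mathcal E_j$ is nonzero, and its only cuspidal exponent is*
$$\tau\nu^{1/2-j}\otimes\tau\nu^{3/2-j}\otimes\cdots\otimes\tau\nu^{-1/2}.\tag{1.2}$$
*In particular it is square-integrable, hence a direct sum of irreducible representations. Its constant terms along $P_q$ vanish unless $q=2na$ for an integer $a$. In that case, as functions on the orthogonal factor, they span $\mathcal E_{j-a}$.*

*Proof.* The case $j=1$ follows from the pole of $c_2$. Let $j\ge2$. By induction, the cuspidal constant term of the Eisenstein series has $2j$ summands. They are obtained by inserting $\tau\nu^{\pm s}$ into the exponent of $\mathcal E_{j-1}$, and are given by the successive compositions of
$$M_1(s+j-\tfrac32),\ \dots,\ M_1(s+\tfrac12),\ \ M_2(s),\ \ M_1(s-\tfrac12),\ \dots,\ M_1(s-j+\tfrac32).$$
At $s=j-\frac12$, all these operators but the last are holomorphic, by Lemma 1. The last has a simple pole. So the Eisenstein series has at most a simple pole, and only the full composition $M(s)$ contributes to the residue. This gives (1.2).

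The unramified factor of $M(s)$ is
$$\frac{C(s-j+\frac32)}{C(s+j-\frac12)}\cdot\frac{A(2s)}{A(2s+1)},$$
which has a pole at $j-\frac12$. Hence every irreducible subspace of $\mathcal E_{j-1}$ gives a nonzero residue.

The constant term of the residue along $P_{2n}$ is $\operatorname{Res}M(s)f$, since the two functions have the same cuspidal constant terms. The remaining assertions follow by induction and from Langlands' criterion for square-integrability. □

LEMMA 3. *Suppose that (0.1) holds at $v$. The component at $v$ of any irreducible summand of $\mathcal E_j$ is a subquotient of*
$$\Theta_{2j}(\chi_1)\times\cdots\times\Theta_{2j}(\chi_n)\rtimes1,\tag{1.3}$$
*where we induce from one of the two Siegel parabolic subgroups.*

*Proof.* List the $2nj$ characters $\chi_i^{\pm1}\nu^{-a}$, for $a=\frac12,\dots,j-\frac12$, in order of increasing exponent. Call the resulting representation of the torus $\lambda$. All the exponents are negative, and characters with larger $a$ come first.

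The Jacquet module of $\tau_v$ contains every ordering of the $\chi_i^{\pm1}$. So by (1.2), the Jacquet module of our component contains $\lambda$. The Jacquet module of (1.3) contains $\lambda$ too, by the geometric lemma: invert the upper half of each segment and shuffle. This takes $nj$ changes of sign, and the parity of $nj$ determines which Siegel parabolic subgroup to use.

It remains to see that only one composition factor of the principal series induced from $\lambda$ has $\lambda$ in its Jacquet module. Let $L$ be the product of general linear groups obtained by grouping equal exponents. The representation $\rho$ of $\widetilde L$ induced from $\lambda$ is irreducible, by (c). Any such composition factor therefore has $\rho$ in its Jacquet module along $L$. But $\rho$ occurs only once in that of the principal series, because the stabilizer of the real part of $\lambda$ is the Weyl group of $L$. □

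4. *Whittaker coefficients.*

LEMMA 4. *Let $\Delta$ be an irreducible space of automorphic forms on $\widetilde{\mathrm{GL}}_a(\mathbb A)$. If $\Delta_v$ is generic for one finite place $v$, then $\Delta$ has a nonzero Whittaker coefficient.*

*Proof.* Let $P$ be the mirabolic subgroup. The bottom step of the Bernstein–Zelevinsky filtration of $\Delta_v$ is a nonzero $\widetilde P(F_v)$-submodule whose derivatives of orders $1,\dots,a-1$ vanish. Take a nonzero pure tensor $\varphi\in\Delta$ whose component at $v$ lies in this submodule. Let $\varphi_i$ be its coefficient along the last $i$ columns of the upper unipotent group, with respect to the standard character.

For $1\le i<a$, the Fourier expansion of $\varphi_{i-1}$ along the next column consists of a constant term and left translates of $\varphi_i$ by elements of $P(F)$. The constant term factors through the $i$-th derivative at $v$, so it vanishes on $\widetilde P(F_v)\widetilde{\mathrm{GL}}_a(\mathbb A^v)$.

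If the Whittaker coefficient $\varphi_{a-1}$ is zero, descending induction shows that $\varphi$ vanishes on this set. Since $\mathrm{GL}_a(F)$ is dense in $\mathrm{GL}_a(F_v)$, it follows that $\varphi=0$, a contradiction. □

COROLLARY 5.

1) *For $a>r$, the representation $\Theta_a(\chi)$ is not generic at any finite place.*

2) *The constant term of $\mathcal E_r$ along $P_{2nr}$ has a nonzero Whittaker coefficient on $\widetilde{\mathrm{GL}}_{2nr}(\mathbb A)$.*

*Proof.* For 1), apply the lemma to the automorphic theta representation, which is not generic at the places $v\nmid r$.

For 2), the exponent (1.2) shows that a twist of the constant term is square-integrable modulo the center. Let $\Delta$ be an irreducible summand. By (b) and (c), for almost all $v$,
$$\Delta_v\cong\Theta_r(\chi_1)\times\cdots\times\Theta_r(\chi_n)\times\Theta_r(\chi_n^{-1})\times\cdots\times\Theta_r(\chi_1^{-1}).$$
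This is induced from generic representations, so it is generic. □

The representation $\Delta$ and its genericity go back to Suzuki [Su]; see also [Ka]. The proof above makes no assumption at the ramified places.

## 2. Towers of descents for $\widetilde{\mathrm{GL}}_{2n}$

1. *The Bessel coefficients.* Let $V$ be the split quadratic space with hyperbolic basis $\varepsilon_{\pm1},\dots,\varepsilon_{\pm N}$, and put $w=\varepsilon_N+\varepsilon_{-N}$. For $0\le\ell<N$, let $U_\ell$ be the unipotent radical of the stabilizer of the flag defined by $\varepsilon_1,\dots,\varepsilon_\ell$. Fix a nontrivial character $\psi$ of $F\backslash\mathbb A$, and for $\ell\ge1$ set
$$\psi_\ell(u)=\psi\Big(\sum_{i<\ell}(u\varepsilon_{i+1},\varepsilon_{-i})+(uw,\varepsilon_{-\ell})\Big).\tag{2.1}$$
Let $V_0$ be the orthogonal complement of $\varepsilon_{\pm1},\dots,\varepsilon_{\pm\ell}$. The stabilizer of $w$ in $\mathrm{SO}(V_0)$ is $G_{2k+1}$, where $k=N-\ell-1$, and it fixes $\psi_\ell$.

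For $N=2nj$, we define $\sigma_{j,k}$ to be the space of functions
$$\varphi^{\psi_\ell}(h)=\int_{U_\ell(F)\backslash U_\ell(\mathbb A)}\varphi(uh)\,\psi_\ell^{-1}(u)\,du,\qquad\varphi\in\mathcal E_j,\quad h\in\widetilde G_{2k+1}(\mathbb A).$$
The index $k=n(2j-r)$ corresponds to $\ell=nr-1$, for every $j$.

2. *Twisted Jacquet modules.* In this subsection we work at a finite place. We write $J_\ell$ for the functor of $(U_\ell,\psi_\ell)$-coinvariants. For linear groups, the next computation is in [G-R-S2, Ch. 5].

LEMMA 6. *Let $\rho$ be a representation of $\widetilde{\mathrm{GL}}_N$ whose derivatives of order $>d$ vanish, where $1\le d\le N$. For either Siegel parabolic subgroup,*
$$J_\ell(\rho\rtimes1)=0\quad(\ell\ge d),\qquad J_{d-1}(\rho\rtimes1)\cong\rho^{(d)}|\det|^{1/2}\rtimes1.$$

*Proof.* The group $G_{2k+1}$ is transitive on each family of maximal isotropic subspaces $X_0$ of $V_0$. By the Bruhat decomposition, the orbits of $U_\ell G_{2k+1}$ on the maximal isotropic subspaces of $V$ are represented by
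$$X=\langle\varepsilon_{\pm1},\dots,\varepsilon_{\pm\ell}\rangle\oplus X_0,$$
with one sign chosen for each index.

Suppose that some sign is positive, and let $i$ be the last such index. If $i<\ell$, then $\psi_\ell$ is nontrivial on the one-parameter group generated by $\varepsilon_i\wedge\varepsilon_{-i-1}$. If $i=\ell$, the same holds for $\varepsilon_\ell\wedge z$, where $z\in X_0$ and $(z,w)\ne0$. These groups lie in the unipotent radical of the stabilizer of $X$, so the orbit contributes nothing.

There remains the orbit with all signs negative. The stabilizer $Q$ of $X_0$ in $G_{2k+1}$ is a Siegel parabolic subgroup, and it acts on $X_0$ through the mirabolic subgroup. The stabilizer of $X$ in $U_\ell$ acts on $X$ through the last $\ell$ columns, where $\psi_\ell$ is nondegenerate. The coinvariants of $\rho$ are therefore $|\det|^{\ell/2}(\Phi^-)^\ell\rho$, in the notation of [B-Z].

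Normalized induction contributes $|\det|^{(N-1)/2}$. The modulus of $\mathrm{GL}_k$ on the quotient of $U_\ell$ by the stabilizer is $|\det|^{-\ell}$. The three powers multiply to $|\det|^{k/2}=\delta_Q^{1/2}$. Thus $J_\ell(\rho\rtimes1)$ is the normalized induction of $(\Phi^-)^\ell\rho$ from $\widetilde Q$. Finally, $(\Phi^-)^\ell\rho$ is zero for $\ell\ge d$, and equals $\rho^{(d)}|\det|^{1/2}$ for $\ell=d-1$. □

PROPOSITION 7. *Let $j>r/2$, let $\mathcal E$ be an irreducible summand of $\mathcal E_j$, and suppose that (0.1) holds at $v$. Then $J_\ell(\mathcal E_v)=0$ for $\ell\ge nr$. Every irreducible subquotient of $J_{nr-1}(\mathcal E_v)$ is a subquotient of*
$$\Theta_{2j-r}(\chi_1)\times\cdots\times\Theta_{2j-r}(\chi_n)\rtimes1.\tag{2.2}$$

*Proof.* The Jacquet module of $\Theta_{2j}(\chi)$ of type $(2j-i,i)$ is
$$\Theta_{2j-i}(\chi)\nu^{-i/2}\otimes\Theta_i(\chi)\nu^{j-i/2}.$$
By Corollary 5, the derivatives of order $>r$ vanish. The derivative of order $r$ is a multiple of $\Theta_{2j-r}(\chi)|\det|^{-1/2}$. Now apply the Leibniz rule, and then Lemma 6 with $d=nr$, to (1.3). Lemma 3 and the exactness of $J_\ell$ give the result. □

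3. *Nonvanishing for $j=r$.* We exchange roots by the deformation method of Gomez, Gourevitch and Sahi [G-G-S]. Let $\mathfrak g=\mathfrak{so}(V)$. For a semisimple $H\in\mathfrak g$ with rational eigenvalues, let $U(H)$ be the unipotent group whose Lie algebra is the sum of the $H$-weight spaces of weight $>1$. If $f\in\mathfrak g$ has only $H$-weights $\ge-2$, then $\psi_f(\exp Y)=\psi(\operatorname{tr}fY)$ is a character of $U(H)$. We say that $(H,f)$ *occurs* if the corresponding Fourier coefficient is nonzero on $\mathcal E_r$.

LEMMA 8. *Let $(e,h,f_1)$ be an $\mathfrak{sl}_2$-triple, and let $Z$ be a semisimple element with rational eigenvalues that commutes with it. Put $H_t=h+tZ$, and let $0\le t_0<t_1$ be rational. Assume that $f-f_1$ has only $H_t$-weights $>-2$ for $t_0\le t\le t_1$. Assume also that $1$ is not a weight of $H_{t_0}$ or of $H_{t_1}$ on $\mathfrak g$. If $(H_{t_1},f)$ occurs, then so does $(H_{t_0},f)$.*

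*Proof.* The group $U(H_t)$ changes only at the finitely many $t$ for which $1$ is a weight. At such a $t$, split the space of weight $1$ as $\mathfrak w^+\oplus\mathfrak w^-$, according to the sign of the $Z$-weight. The $Z$-weight $0$ is absent, by the assumption on $t_0$.

Suppose that $(H_{t+\epsilon},f)$ occurs. Then the coefficient along the subgroup $U(H_t)$ is nonzero. Expand it along $U(H_{t-\epsilon})/U(H_t)\cong\mathfrak w^-$. Some extension of $\psi_f$ to $U(H_{t-\epsilon})$ gives a nonzero coefficient.

The $h$-weights on $\mathfrak w^-$ are positive, so $\operatorname{ad}f_1$ is injective there. Hence every linear form on $\mathfrak w^-$ is of the form $Y\mapsto\operatorname{tr}f_1[Y',Y]$ with $Y'\in\mathfrak w^+$. All the extensions are therefore conjugate under $\exp\mathfrak w^+(F)$, and $(H_{t-\epsilon},f)$ occurs. □

PROPOSITION 9. $\sigma_{r,nr}\ne0$.

*Proof.* Here $N=2nr$. Define elements of the Siegel Levi subalgebra by
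$$f\varepsilon_i=\varepsilon_{i+1}\ \ (i<N),\qquad f\varepsilon_N=0,\qquad h\varepsilon_i=(N+1-2i)\varepsilon_i,\qquad Z\varepsilon_i=\varepsilon_i .$$
The group $U(h+NZ)$ is the maximal unipotent subgroup, so $(h+NZ,f)$ occurs by Corollary 5. For integral $t$, the weights of $h+tZ$ on $\mathfrak g$ are even. By Lemma 8, $(H,f)$ occurs, where $H=h+Z$.

Let $\ell=nr-1$ and $z=\varepsilon_2+(-1)^\ell\varepsilon_{-N}$. This vector has $H$-weight $2\ell$. For $0\le i,i'\le2\ell$, the product $(f^iz,f^{i'}z)$ equals $2(-1)^{\ell+i}$ if $i+i'=2\ell$, and is zero otherwise. So
$$W=\langle z,fz,\dots,f^{2\ell}z\rangle$$
is nondegenerate. Moreover $f^{2\ell+1}z=\pm\varepsilon_{-1}$ lies in $W^\perp$.

Let $f_1$ and $h_1$ be the components of $f$ and $H$ in $\mathfrak{so}(W)$. They belong to a principal $\mathfrak{sl}_2$-triple of $\mathfrak{so}(W)$, which commutes with $H-h_1$. The difference $f-f_1$ is the sum of an element of $\mathfrak{so}(W^\perp)$ and a multiple of $z\wedge\varepsilon_{-1}$. Its $h_1$-weights are thus nonnegative, and its weights for $(1-t)h_1+tH$ are $\ge-2t$ when $0\le t\le1$.

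For $t$ close to $1$, the group $U((1-t)h_1+tH)$ equals $U(H)$. A second application of Lemma 8 shows that $(h_1,f)$ occurs.

Now $U(h_1)$ is the unipotent radical attached to the flag $z,fz,\dots,f^{\ell-1}z$. On it, $\psi_f=\psi_{f_1}$ is a Bessel character for the vector $f^\ell z$, which has the same norm as $w$. By Witt's theorem, and after a diagonal conjugation, this pair is conjugate to $(U_\ell,\psi_\ell)$ under $G_{2N}(F)$. □

4. *Constant terms and the proof of Theorem* A. Let $R_p\subset G_{2k+1}$ be the unipotent radical of the stabilizer of an isotropic subspace $Y$ of dimension $p$, where $1\le p\le k$. The following lemma is the computation of [G-R-S1, §2.2] and [G-R-S2, Ch. 7]. We recall the argument to make clear that it applies to covers.

LEMMA 10. *The constant term along $R_p$ vanishes on $\sigma_{j,k}$ if and only if, for each $0\le i\le p$, the $\psi_{\ell+i}$-coefficient vanishes on the constant terms of $\mathcal E_j$ along $P_{p-i}$. Here $P_0$ is the whole group.*

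*Proof.* Put $z_a=\varepsilon_a$ for $a\le\ell$, and $z_{\ell+1}=w$. For $0\le a\le\ell$, take the unipotent radical attached to the flag $z_1,\dots,z_a,Y,z_{a+1},\dots,z_\ell$. Let $U^a$ be the subgroup on which the coordinate in $\operatorname{Hom}(Fz_{a+1},Y)$ is zero. Formula (2.1) defines a character of each $U^a$, and $U^\ell=U_\ell R_p$.

Modulo $U^a\cap U^{a-1}$, the groups $U^a$ and $U^{a-1}$ are $\operatorname{Hom}(Y,Fz_a)$ and $\operatorname{Hom}(Fz_{a+1},Y)$. The commutator and the character put these in perfect duality. As in Lemma 8, the coefficient along either group vanishes identically exactly when the coefficient along their intersection does. We may thus replace $U^\ell$ by $U^0$.

The coefficient along $U^0$ is left invariant under the rational points of the mirabolic group $\mathrm{GL}(Y)\ltimes\operatorname{Hom}(Fz_1,Y)$. Expand it column by column. The terms that appear are the translates of the $p+1$ coefficients in the statement. □

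*Proof of Theorem* A. Part 1) follows from Proposition 7, applied at one place $v\notin S$.

Let $j_0$ be the least integer $j>r/2$ with $\sigma_{j,n(2j-r)}\ne0$. By Proposition 9, $j_0\le r$. Put $k_0=n(2j_0-r)$.

We apply Lemma 10 to $\sigma_{j_0,k_0}$. By Proposition 2, only the terms with $p-i=2na$ matter. Each of these is the $\psi_{nr-1+i}$-coefficient of $\mathcal E_{j_0-a}$. Since $2na\le k_0$ and $r$ is odd, we have $j_0-a>r/2$. If $i>0$, the term vanishes by part 1). If $i=0$, then $a>0$, and it vanishes by the minimality of $j_0$. So $\sigma_{j_0,k_0}$ is cuspidal.

Now suppose that $\sigma_{j,k}\ne0$. Lemma 10 with $p=i=1$ shows that $\sigma_{j,k+1}$ has a nonzero constant term, whenever it is defined. With $p=2n$ and $i=0$, the lemma shows the same for $\sigma_{j+1,k+2n}$. This proves part 2).

The functions in $\sigma_{j_0,k_0}$ are cuspidal and of uniform moderate growth, hence rapidly decreasing. Their closure in $L^2$ is a direct sum of irreducible cuspidal representations. Let $\sigma$ be one of these. Projection onto $\sigma$ exhibits each finite component $\sigma_v$ as a quotient of $J_{nr-1}(\mathcal E_v)$, for some summand $\mathcal E$ of $\mathcal E_{j_0}$. By Proposition 7, at every place where (0.1) holds,
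$$\sigma_v\ \text{ is a subquotient of }\ \Theta_{2x+1}(\chi_1)\times\cdots\times\Theta_{2x+1}(\chi_n)\rtimes1.\tag{2.3}$$
This gives the Satake parameters in part 3). □

## 3. Proof of nonvanishing of $\sigma_n(\tau)$

1. *Proof of Theorem* C. For $\sigma$ as in the theorem,
$$c_\sigma(s)=\frac{B(2s)}{B(2s+1)}\prod_{|i|\le x}c_1(s+i)=\frac{C(s-x)\,B(2s)}{C(s+x+1)\,B(2s+1)}.\tag{3.1}$$
Suppose that $M_\sigma(s)$ has a pole at $s=x$. Let $\mathcal R$ be an irreducible summand of the resulting residual representation. Its only cuspidal exponent is $\tau\nu^{-x}\otimes\sigma$.

Consider the Eisenstein series $E(s)$ attached to $\tau\nu^s\rtimes\mathcal R$. Its cuspidal constant term has four summands, with exponents
$$(s,-x),\qquad(-x,s),\qquad(-x,-s),\qquad(-s,-x).$$
The first two are holomorphic at $s_0=x+1$, by Lemma 1. The last comes from $M_{\mathcal R}(s)$, whose unramified factor is
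$$c_{\mathcal R}(s)=c_\sigma(s)\,c_1(s-x)\,c_1(s+x).$$
This factor has a double pole at $s_0$. The four exponents are distinct there, so for a suitable section
$$E(s)=\sum_{i\ge-p}E_i\,(s-s_0)^i,\qquad p\ge2,\quad E_{-p}\ne0.$$

The forms $E_{-p}$ and $E_{1-p}$ have only the cuspidal exponents $(-x,-x-1)$ and $(-x-1,-x)$. By Langlands' criterion, they and all their derivatives are square-integrable.

The Casimir operator $\Omega$ at an archimedean place acts on $E(s)$ by a scalar $\lambda(s)=c\,s^2+c'$, with $c\ne0$. Thus
$$(\Omega-\lambda(s_0))E_{-p}=0,\qquad(\Omega-\lambda(s_0))E_{1-p}=2cs_0E_{-p}.$$
Since $\Omega$ is symmetric, the first equation shows that $\lambda(s_0)$ is real. Pairing the second with $E_{-p}$ then gives $\|E_{-p}\|^2=0$, a contradiction. □

2. *A pole forced by the local components.*

PROPOSITION 11. *Let $\sigma$ be as in Theorem C, with $x<r/2$. If (0.1) and (2.3) hold at every finite place, then $M_\sigma(s)$ has a pole at $s=x$.*

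The proof occupies this subsection and the next two. Note that $r\ge3$, so all the archimedean places are complex.

We compare Plancherel measures through the global functional equation, a standard device which is used for covers in [T]. For each of our local operators write $M_v(-s)M_v(s)=\mu_v(s)^{-1}$. This defines $\mu_{1,v}$ and $\mu_{\sigma,v}$. Let $\mu_{0,v}$ be the corresponding function for $\tau_v\nu^s\rtimes1$ on $\widetilde G_{4n+1}$, where the unramified factor is $B(2s)/B(2s+1)$.

In each case the functional equation $M(-s)M(s)=1$ gives
$$c(s)c(-s)\doteq\prod_{v\in S}\mu_v(s).\tag{3.2}$$
Together with (3.1), this yields
$$\prod_{v\in S}\mu_{\sigma,v}(s)\doteq\prod_{v\in S}\Big(\mu_{0,v}(s)\prod_{|i|\le x}\mu_{1,v}(s+i)\Big).\tag{3.3}$$

For finite $v\in S$, let $2a_v$ be the order of $\mu_{1,v}$ at $0$. Let $2a_\infty$ be the order of $\prod_{v\mid\infty}\mu_{1,v}$ at $0$, and put $a=a_\infty+\sum a_v$. Apply (3.2) to $c_1$. Since $C$ has a simple pole at $1$, the order of $C$ at $0$ is $a-1$. By (3.1),
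$$\operatorname{ord}_{s=x}c_\sigma(s)=a-1.\tag{3.4}$$
It therefore suffices to show that the product of the local operators $M_{\sigma,v}(s)$, over $v\in S$, has a pole of order at least $a$ at $s=x$.

3. *The finite places.*

LEMMA 12. *For finite $v\in S$, the operator $M_{\sigma,v}(s)$ has a pole of order at least $a_v$ at $s=x$.*

*Proof.* We first show that it is holomorphic at $s=-x$. Otherwise its leading Laurent coefficient gives a nonzero map from the Jacquet module of $\tau_v\nu^{-x}\rtimes\sigma_v$ to $\tau_v\nu^x\otimes\sigma_v$. This map kills the part supported on the open cell, where the intertwining integral is entire. So $\tau_v\nu^x\otimes\sigma_v$ occurs in the contribution of another cell.

The $2n$ characters of $\tau_v\nu^x$ all have exponent $>1/2$. By the geometric lemma, the general linear part of any other cell has a support obtained by replacing some of these characters, at least one. The new characters come from $\tau_v\nu^{-x}$, or from the general linear part of a Jacquet module of $\sigma_v$. Those of the first kind have negative exponents. By (2.3), those of the second kind form a union of initial parts of the segments
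$$\chi_i^{\pm1}\nu^{-x},\ \dots,\ \chi_i^{\pm1}\nu^{x}.$$
Each such part has average exponent $<1/2$. The sum of the exponents has therefore strictly decreased, so the central characters differ. This contradiction proves holomorphy at $-x$.

It remains to show that $\mu_{\sigma,v}$ vanishes to order $a_v$ at $x$. Factor the operators into rank one operators, and use (1.1) and (2.3). We get
$$\mu_{\sigma,v}(s)\doteq\mu_{0,v}(s)\prod_{|i|\le x}\mu_{1,v}(s+i),\qquad\mu_{1,v}(s)\doteq\frac{C_v(1+s)C_v(1-s)}{C_v(s)C_v(-s)}.\tag{3.5}$$
Here $C_v(s)=\prod L(s,\chi\chi')$, over the ordered pairs of characters in (0.1). Its poles lie in $|\operatorname{Re}s|<1$. Thus $\mu_{1,v}$ has order $2a_v$ at $0$, order $-a_v$ at $1$, and order $0$ at the integers $\ge2$.

At $s=x$, all the rank one factors of $\mu_{0,v}$ have $e(\eta)>1$, so $\mu_{0,v}$ is finite and nonzero there. Hence $\mu_{\sigma,v}$ has order $a_v$ at $x$. □

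4. *The complex places.* We have no description of $\sigma_v$ at these places. The functional equation will supply enough information.

LEMMA 13. *The operator $\bigotimes_{v\mid\infty}M_{\sigma,v}(s)$ has a pole of order at least $a_\infty$ at $s=x$.*

*Proof.* The covers split, so $\tau_v$ and $\sigma_v$ have Langlands parameters. Each is a multiset of characters of $\mathbb C^*$ that is stable under inversion. For any such multiset $\Psi$, put
$$P_\Psi(y)=\prod_{\eta\in\Psi}\big(y+t+\tfrac12|l|\big),\qquad\text{where }\ \eta(z)=(z/|z|)^l(z\bar z)^t.$$
Let $\Phi$ be the union over $v\mid\infty$ of the tensor products of the parameters of $\tau_v$ and $\sigma_v$. Define $\Phi_0$ in the same way from $\tau_v$ and $\tau_v$.

For a complex group, an intertwining operator acts on the minimal $K$-type by a nonzero constant times the product of the rank one factors $(t+\frac12|l|)^{-1}$ [D]. Consequently the operator in the lemma has at least the poles of $P_\Phi(s/r)^{-1}$, and the archimedean part of $M_1(s)$ has at least those of $P_{\Phi_0}(s/r)^{-1}$. Moreover,
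$$\prod_{v\mid\infty}\frac{\mu_{\sigma,v}(s)}{\mu_{0,v}(s)}\doteq P_\Phi(s/r)P_\Phi(-s/r),\qquad\prod_{v\mid\infty}\mu_{1,v}(s)\doteq P_{\Phi_0}(s/r)P_{\Phi_0}(-s/r).$$
In particular, $a_\infty$ is the order of $P_{\Phi_0}$ at $0$. Put $y_0=x/r$. We must show that $P_\Phi$ vanishes to order at least $a_\infty$ at $y_0$.

Two constraints come from the global operators:
$$P_{\Phi_0}(i/r)\ne0,\qquad P_\Phi(y_0+i)\ne0\qquad(i=1,2,3,\dots).\tag{3.6}$$
Indeed, a zero of $P_{\Phi_0}$ at $1/r$ would give $M_1$ a multiple pole at $1$. In all the other cases the unramified factor is finite and nonzero, so a zero would produce a pole excluded by Lemma 1.

Let $\Phi_1$ be the union of the twists of $\Phi_0$ by $(z\bar z)^{i/r}$, for $|i|\le x$. Thus $P_{\Phi_1}(y)=\prod_iP_{\Phi_0}(y+i/r)$. By (3.5), the finite places cancel from (3.3), which leaves
$$P_\Phi(y)P_\Phi(-y)\doteq P_{\Phi_1}(y)P_{\Phi_1}(-y).\tag{3.7}$$

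For $\Psi$ stable under inversion, let $z_\Psi(y)$ be the number of zeros of $P_\Psi$ in $\{y,y+1,y+2,\dots\}$, counted with multiplicity. The zeros of $P_\Psi(y)$ are the numbers $t-\frac12|l|$, and those of $P_\Psi(-y)$ are the numbers $t+\frac12|l|$. So the two polynomials have the same number $m$ of zeros in $y_0+\mathbb Z$. The sum of the signs of the zeros of $P_\Psi(y)P_\Psi(-y)$ in $y_0+\mathbb Z$ is then
$$\big(2z_\Psi(y_0)-m\big)+\big(m-2z_\Psi(1-y_0)\big).$$
By (3.7), it follows that
$$z_\Phi(y_0)-z_\Phi(1-y_0)=z_{\Phi_1}(y_0)-z_{\Phi_1}(1-y_0).$$

The first part of (3.6) gives $z_{\Phi_1}(y_0)=a_\infty$. Since $2x<r$, it also gives $z_{\Phi_1}(1-y_0)=0$. Hence $z_\Phi(y_0)\ge a_\infty$. By the second part of (3.6), all these zeros lie at $y_0$. □

Lemmas 12 and 13, together with (3.4), prove Proposition 11. □

5. *Proof of Theorem* B. Let $\sigma$ be an irreducible summand of the cuspidal module in Theorem A, and write $2x+1=2j_0-r$. Since $j_0\le r$, we have $x<r/2$. By hypothesis (0.1) holds at every finite place, and hence so does (2.3). If $x\ge1$, then Proposition 11 contradicts Theorem C. Therefore $x=0$, that is, $j_0=(r+1)/2$. The assertions about the tower now follow from Theorem A.

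The last assertion of Theorem B is the following lemma.

LEMMA 14. *If $\pi$ is unramified at all finite places, then (0.1) holds at all finite places.*

*Proof.* We may assume that $r>1$. Apply (3.2) to $\nu^s\times\tau$ on $\widetilde{\mathrm{GL}}_{2n+1}$, and to $|\cdot|^s\times\pi$ on $\mathrm{GL}_{2n+1}$. The unramified factors agree, so the two products of Plancherel measures over $S$ have the same divisor. The archimedean factors are polynomials. The divisors of the other factors are finite combinations of vertical arithmetic progressions, and such a combination is zero if its support is finite. So the products over the finite places of $S$ already have the same divisor.

Let $L_v(s)=\prod L(s,\chi)$, over the unramified characters $\chi$ in the supercuspidal support of $\tau_v$. Let $n_v\le2n$ be their number. This multiset is stable under inversion. The other members of the support contribute neither zeros nor poles: this follows from (1.1) for ramified characters, and from [K-L-Z] for supercuspidal representations of higher rank. The local Plancherel measure therefore has the divisor of
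$$\frac{L_v(1+s)L_v(1-s)}{L_v(s)L_v(-s)}.$$

Let $D$ be the polar divisor of $\prod_vL_v$, over the finite $v\in S$. The divisor of the product of the Plancherel measures is $2D$ minus the translates of $D$ by $1$ and by $-1$. This determines $D$, since $D$ lies in a vertical strip. Hence $D$ is the polar divisor of $\prod_vL(\pi_v,s)$.

Comparing densities gives $\sum n_v\log q_v=2n\sum\log q_v$, where $q_v$ is the order of the residue field. So $n_v=2n$ for all $v$. Comparing real parts shows that all the characters satisfy $|e(\chi)|<1/2$. By (c), $\tau_v$ is the full principal series.

The product of its characters is the component at $v$ of an idele class character, namely the one obtained from the central character of $\tau$ through $t\mapsto\tilde t^{\,r}$. This character is trivial at almost all places, so it is trivial. Finally, a multiset of $2n$ unramified characters that is stable under inversion and has trivial product is of the form in (0.1). □
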